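\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\def\defn#1{{\sf #1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\title[Hurwitz equivalence in Coxeter groups]{The Hurwitz equivalence problem for reflection factorizations in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Hurwitz equivalence problem for reflection factorizations of arbitrary length of arbitrary elements in all Coxeter groups. The orbits with a given product, generated subgroup and multiset of conjugacy classes correspond to the components of an explicit finite graph. For reduced factorizations of $w$, the orbits can be read off from the Bruhat interval $[e,w]$.
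\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank and let $T$ be its set of reflections. A \defn{reflection factorization} of $w\in W$ is a tuple $(t_1,\ldots,t_m)\in T^m$ with product $w$. It is \defn{reduced} if $m$ is minimal. The \defn{Hurwitz action} of the braid group on these tuples is given by
\[
\sigma_i(\ldots,t_i,t_{i+1},\ldots)=(\ldots,t_it_{i+1}t_i,\,t_i,\ldots).
\]
The basic problem is to tell when two factorizations lie in the same orbit.

The reduced factorizations of a Coxeter element form one orbit, by work of Deligne and Bessis \cite{Bes03} for finite $W$ and of Igusa and Schiffler \cite{IS10} in general. The non-reduced ones were treated by Lewis and Reiner \cite{LR16} for finite $W$, and then by Wegener and Yahiatene.

\begin{theorem}[Wegener--Yahiatene, \cite{WY20}]\label{thm:WY}
The Hurwitz orbit of a reflection factorization of a Coxeter element is determined by the multiset of conjugacy classes of its factors.
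\end{theorem}

For other elements, the known classifications mostly concern finite and affine groups \cite{Ber11,BGRW17,DL24,Weg20,Weg26a,Weg26b}. In arbitrary Coxeter groups, Wegener recently proved transitivity on the reduced factorizations of prefixes of Coxeter elements \cite{Weg26c}. Orbits are infinite in general, and to our knowledge no way of deciding equivalence was known, even for reduced factorizations. We solve the problem with no restriction on the group, the element or the length.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $w\in W$, a reflection subgroup $W'$ and a finite multiset of $W'$-conjugacy classes of reflections. The reflection factorizations of $w$ which generate $W'$ and have this multiset form finitely many Hurwitz orbits. These are in bijection with the connected components of the finite graph of Definition~\ref{def:graph}, formed in $W'$.
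\item[(b)] There is an algorithm which, given a Coxeter matrix and two tuples of reflections, decides whether they lie in the same Hurwitz orbit.
\end{enumerate}
\end{theorem}

The restriction to reflections is necessary. Liberman and Teicher \cite{LT05} showed that Hurwitz equivalence of arbitrary tuples is undecidable in $F_2\times F_2$, which embeds in a Coxeter group of rank six.

For reduced factorizations the answer is simpler. An \defn{ideal} is a subset of $W$ that is closed downwards in the Bruhat order.

\begin{theorem}\label{thm:red}
Let $I$ be an ideal. Suppose that two reduced factorizations lie in the same orbit and have all their partial products $t_1\cdots t_i$ in $I$. Then one is obtained from the other by a sequence of operations $\sigma_i^k$, $k\in\ZZ$, after each of which all partial products lie in $I$.

In particular, the orbits of reduced factorizations of $w$ correspond to the classes, under these operations, of the finitely many reduced factorizations with all partial products in $[e,w]$.
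\end{theorem}

As in \cite{BDSW14,WY20}, we view a factorization as a path in the Bruhat graph. Those papers lower the peaks of one path. We lower the peaks of a whole sequence of Hurwitz moves, in the spirit of Whitehead's algorithm \cite{Whi36}. The main difficulty lies in paths of length three. There we use a descent of Markov type (compare \cite{BBH11}) and the axis of the product (compare \cite{DPS24,HN12}).

\section{The proof}

We refer to \cite{Hum90} for the basic theory, and write $\ell$ for the length with respect to $S$ and $\le$ for the Bruhat order. The \defn{Bruhat graph} has vertex set $W$ and an edge between $x$ and $xt$ for all $t\in T$, directed towards the longer element. We use two results of Dyer \cite{Dye90,Dye91} on a reflection subgroup $G=\langle R\rangle$, where $R\subseteq T$.
\begin{enumerate}
\item[(D1)] The set $\chi(G)$ of those $t\in G\cap T$ with $\ell(t't)>\ell(t)$ for all $t'\ne t$ in $G\cap T$ is a Coxeter generating set of $G$, with reflections $G\cap T$. We have $|\chi(G)|\le|R|$, and each reflection of $G$ is $G$-conjugate to a member of $R$. Moreover, $R=\chi(G)$ if and only if $\chi(\langle r,r'\rangle)=\{r,r'\}$ for all $r,r'\in R$.
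\item[(D2)] If $x$ is the shortest element of $xG$, then $g\mapsto xg$ is an isomorphism from the Bruhat graph of $(G,\chi(G))$ onto the full subgraph on $xG$. In particular it preserves the Bruhat order.
\end{enumerate}

\begin{Definition}
A \defn{path} is a sequence $(x_0,\ldots,x_m)$ in $W$ whose \defn{labels} $x_{i-1}^{-1}x_i$ are reflections. Its \defn{walls} are the reflections $x_ix_{i-1}^{-1}$. An edge goes \defn{up} if $x_{i-1}<x_i$, and \defn{down} otherwise. A \defn{peak} is an inner vertex larger than both its neighbours. A \defn{spike} is a subpath $(a,b,a)$, with \defn{base} $a$ and \defn{tip} $b$.

A \defn{move} replaces an inner vertex $x_i$ by $(x_{i+1}x_{i-1}^{-1})^kx_i$ for some $k\in\ZZ$, that is, it applies $\sigma_i^k$ to the labels. A \defn{class} of paths is an equivalence class under moves. A path, its class and its tuple of labels are \defn{tight} if no path in the class has a spike.
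\end{Definition}

Reduced factorizations are tight. Moves preserve the group generated by the walls. They are compatible with left and right multiplication, with inversion of all vertices, and with reversal of paths. The next lemma collects \cite[Proposition 2.2 and Lemma 2.6]{WY20}, which go back to \cite{BDSW14} and \cite{LR16}.

\begin{Lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(a)] A peak which is not the tip of a spike can be replaced by a smaller vertex by one move. Hence a tight path can be moved to a path without peaks by only decreasing vertices.
\item[(b)] Within a Hurwitz orbit, two adjacent equal entries $(r,r)$ can be shifted to any position, and can be conjugated by any element of the group generated by the other entries, without changing those entries.
\end{enumerate}
\end{Lemma}

For $h,r,r'\in T$ we call $r'$ a \defn{twist of $r$ along $h$} if $\langle h,r\rangle=\langle h,r'\rangle$. For example, $hrh$ is such a twist. Part (b) of the following lemma is a special case of the dihedral classification \cite{Ber11}.

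\begin{Lemma}\label{lem:dih}
\leavevmode
\begin{enumerate}
\item[(a)] Let a path of length three lie in an ideal $I$, and let its labels generate a group of rank at most two. Then it can be moved within $I$ to a path with a spike.
\item[(b)] If $r'$ is a twist of $r$ along $h$, then $(h,r,r)$ and $(h,r',r')$ lie in the same orbit.
\end{enumerate}
\end{Lemma}

\begin{proof}
Rank one is trivial, so by (D2) we may work in a dihedral group of order $2n\le\infty$. Number its elements along the Cayley graph by $\ZZ/2n$ (by $\ZZ$ if $n=\infty$), with $e$ at $0$. For representatives in $[-n,n]$ the length is the absolute value, and shorter elements are smaller. The moves add a multiple of $x_2-x_0$ to $x_1$, or a multiple of $x_3-x_1$ to $x_2$.

(a) Run the Euclidean algorithm on the representatives. If $0<|x_2-x_0|\le|x_3-x_1|$, move $x_1$ towards $x_3$ by $|x_2-x_0|$. In the opposite case move $x_2$ towards $x_0$. Each new vertex is equal to, or shorter than, an old one. We end with $x_0=x_2$ or $x_1=x_3$.

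(b) With fixed end points, a path is determined by $\frac12(x_2-x_0,x_3-x_1)\in(\ZZ/n)^2$, and the moves are the elementary operations. Our two triples give $(u,0)$ and $(u',0)$ with units $u,u'$. Both can be moved to $(0,1)$.
\end{proof}

The central step is the following.

\begin{Proposition}\label{prop:three}
Two tight paths of length three which belong to the same class and lie in an ideal $I$ are connected by moves within $I$.
\end{Proposition}

Call a path \defn{low} if each inner vertex is smaller than one of the end points. Paths without peaks are low. Call a class \defn{good} if its low paths are connected by moves through low paths. By Lemma~\ref{lem:known}(a) and (D2), it suffices to show that a tight class $\cC$ of length three is good when its labels generate $W$. We assume this situation until the proposition is proved.

By Lemma~\ref{lem:dih}(a), $W$ has rank three. Let $x,y$ be the end points of $\cC$, let $\cO$ be the orbit of its labels, and put $w=x^{-1}y$. Some path from $e$ to $w$ with labels in $\cO$ has no peak, and so goes up three times. Hence $\ell(w)\geq3$, and $w$ lies in no proper standard parabolic subgroup. The same holds for all conjugates of $w$, so $w\notin T$. Thus $\ell(x)$ and $\ell(y)$ differ by at least three if $x$ and $y$ are comparable. If they are incomparable, a path is low exactly when its first edge goes down and its last edge goes up.

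\begin{Lemma}\label{lem:shift}
Let $s\in S$ with $sy<y$, and let $s\cC$ be good. Then $\cC$ is good provided that
\begin{enumerate}
\item[(i)] $x<y$ or $sx<x$, or
\item[(ii)] $sx$ and $sy$ are incomparable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call an edge with wall $s$ an $s$-edge. Left multiplication by $s$ reverses the direction of $s$-edges and keeps that of all other edges. The move $(a,b,sb)\leftrightarrow(a,sa,sb)$ \emph{slides} an $s$-edge past another edge and keeps the direction of the latter. A tight path has at most one $s$-edge, since two could be slid into a spike.

(i) By the lifting property, the ideal generated by $x$ and $y$ is stable under left multiplication by $s$. A path in $\cC$ is low if and only if it lies in this ideal. So sliding preserves low paths of $\cC$, and $sp$ is low for each low $p\in s\cC$. Any low path of $\cC$ can be moved through low paths to one without peaks. Then slide its $s$-edge, if there is one, so that it comes after the other down edges and before the other up edges. The result is $sp$ for a path $p$ without peaks, and the claim follows.

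(ii) We may assume that (i) fails. Then $sx>x$, and $x,y$ are incomparable too. In a low path of $s\cC$ an $s$-edge is the first or second edge, and in a low path of $\cC$ it is the second or third. In both cases the other two edges go first down and then up. Indeed, otherwise sliding gives a monotone path in $\cC$ or in $s\cC$. So the $s$-edge can be slid to the middle, and there the path is low both before and after multiplication by $s$.

For low $p\in s\cC$, define $\Phi(p)$ by sliding the $s$-edge, if any, to the middle and multiplying by $s$. Each low path of $\cC$ is at most one move from some $\Phi(p)$. Let $p,p'$ be low and differ by a move. Then $\Phi(p),\Phi(p')$ differ by at most one move, unless $p=(sx,x,a,sy)$ and $p'=(sx,x,a',sy)$. In that case they are joined by the low paths
\[
(x,a,sa,y),\quad(x,a,sy,y),\quad(x,a',sy,y),\quad(x,a',sa',y).\qedhere
\]
\end{proof}

For the next two lemmas let $W$ be infinite and irreducible. Let $V$ be its geometric representation, with form $B$ normalized by $B(\alpha,\alpha)=1$ on roots. The rays in the interior of the Tits cone in $V^*$ form a Euclidean or hyperbolic plane, on which $W$ acts as a triangle group of finite covolume. We identify reflections with their lines. The element $w$ is a glide reflection. Its axis $A$ consists of the midpoints of the segments $[z,wz]$ and spans the plane $\Pi=(1+w)V^*$.

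For $\tau=(t_1,t_2,t_3)\in\cO$ put
\[
\rho_1=t_1,\qquad\rho_2=t_1t_2t_1,\qquad\rho_3=t_1t_2t_3t_2t_1,\qquad\rho_{k+3}=w\rho_kw^{-1}\quad(k\in\ZZ).
\]
Then $w=\rho_3\rho_2\rho_1$, and omitting $t_i$ from $\tau$ gives a factorization of $\rho_iw$. The \defn{corner} $c_i$ of $\tau$ consists of the line $\rho_i$ together with the Hurwitz orbit of this factorization. It is \defn{axial} if $\rho_i$ crosses $A$. We never have $\rho_i=A$. Otherwise $\rho_iw$ would be a translation along $A$, its two factors would commute with $\rho_i$, and $W$ would be reducible.

Let $\kappa=\sigma_2\sigma_1$. The triple $\kappa\tau$ is the conjugate of $(t_2,t_3,t_1)$ by $t_1$, and its corners are $c_2,c_3,wc_1w^{-1}$. We call an orbit of $\kappa$ in $\cO$ a \defn{triangle}, and regard its corners up to conjugation by powers of $w$.

Roots $\alpha_i$ of the $t_i$ form a basis of $V$, since the $t_i$ generate $W$. Put $g_{ij}=2B(\alpha_i,\alpha_j)$ and $P=g_{12}g_{13}g_{23}$. The number $P$ depends only on the triangle, which we call \defn{acute} if $P\le0$.

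The \defn{neighbours} of a triangle are the triangles of $\sigma_1\kappa^j\tau$ for $j=0,1,2$. Their values of $P$ are $g_{ij}^2g_{ik}^2-P$, where $\{i,j,k\}=\{1,2,3\}$. A \defn{fan} is a sequence of triangles represented by $\sigma_1^k\tau$, $k\in\ZZ$. Its members have a common corner. As $\sigma_2=\kappa^{-1}\sigma_1\kappa$, the powers of $\sigma_2$ also give fans. As $\sigma_1=\kappa^{-1}\sigma_1^{-1}\kappa^2$ and $\kappa^3$ is central, any two neighbours of a triangle are its predecessor and successor in some fan.

Along a fan the roots can be written as $\gamma_k,\gamma_{k+1},\alpha$, where $\gamma_{k-1}+\gamma_{k+1}=g\gamma_k$ and $g=2B(\gamma_k,\gamma_{k+1})\ge0$. With $b_k=2B(\gamma_k,\alpha)$, the values of $P$ along the fan satisfy
\begin{equation}\label{eq:fan}
P_k=g\,b_kb_{k+1},\qquad b_{k-1}+b_{k+1}=g\,b_k.
\end{equation}

\begin{Lemma}\label{lem:markov}
Any two acute triangles are joined by a sequence of acute triangles in which consecutive members have a common corner.
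\end{Lemma}

\begin{proof}
A \emph{descent} passes from a non-acute triangle to a neighbour with smaller $P$. The number $\delta=4+P-\sum_{i<j}g_{ij}^2$ is half the determinant of $(g_{ij})$, and is constant on $\cO$. It is zero in the Euclidean case and negative in the hyperbolic case. The $g_{ij}$ range over a closed discrete set, since only finitely many angles occur and a Fuchsian group of finite covolume has discrete length spectrum. So the values of $P$ are well ordered.

Every non-acute triangle has a descent. To see this, choose signs so that the $g_{ij}$ with $i<j$ are $0<a\le b\le c$. If there is no descent, then $c\le ab/2$, so $a\ge2$. Since $\delta$ increases with $c$ in this range, $\delta\ge(a-2)(b^2-a-2)\ge0$. Thus the plane is Euclidean and the three lines are parallel, which is impossible.

Now consider a fan with $P_{-1}<P_0\ge P_1$ and $P_0>0$. We may take $b_0,b_1>0$. Then \eqref{eq:fan} gives $gb_0<2b_1$ and $gb_1\le2b_0$, so $g<2$. Hence the maximal run of positive $b_k$ containing $b_0$ is finite. On this run $b_{k+1}/b_k$ strictly decreases, because
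\[
b_k^2-b_{k-1}b_{k+1}=b_0^2+b_1^2-gb_0b_1>0.
\]
So the triangles numbered $-1$ and $1$ descend along the fan, away from $0$, to acute triangles. These have a common corner.

Call two acute triangles equivalent if they are joined as in the statement. By the previous paragraph and induction on $P$, all maximal sequences of descents from a given triangle end in one equivalence class. The same paragraph shows that two non-acute neighbours with equal $P$ give the same class. For all other pairs of neighbours this is clear. Since $\sigma_1$ and $\kappa$ generate the braid group, there is only one class.
\end{proof}

Part (b) of the next lemma is a form of Schwarz's unfolding of the orthic triangle.

\begin{Lemma}\label{lem:axis}
\leavevmode
\begin{enumerate}
\item[(a)] Every axial corner is a corner of an acute triangle.
\item[(b)] If an acute triangle has an axial corner, then all its lines $\rho_k$ cross $A$, in weakly monotone order. Consecutive lines cross $A$ at the same point only if they commute.
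\end{enumerate}
\end{Lemma}

\begin{proof}
Let $p_1,p_2,p_3$ be the basis of $V^*$ dual to the roots of $\tau$. Put $f_0=p_3+t_3p_3$ and $f_1=p_1+t_1p_1$. These vectors are non-zero because $W$ is irreducible. They lie in $\Pi$ because $wp_1=t_1p_1$ and $w^{-1}p_3=t_3p_3$. They are fixed by $\rho_0=t_3$ and $\rho_1=t_1$, respectively.

(a) Choose $\tau$ with the given corner as $c_1$, and consider the fan $\sigma_2^k\tau$. We need $b_kb_{k+1}\le0$ for some $k$. This is automatic if $g<2$. If $g\ge2$, the lines of the $\gamma_k$ cut the plane into strips. The point $t_1\cap A$ is represented by $\pm f_1$ and lies in one of the closed strips. So $f_1(\gamma_k)f_1(\gamma_{k+1})\le0$ for some $k$. Since $f_1(\gamma_k)=-b_k$, we are done.

(b) Choose the roots with $g_{ij}\le0$ for $i\ne j$, and let $K_0$ be the cone spanned by the $p_i$. It contains $f_0$ and $f_1$. For $\kappa\tau$ we use the roots $t_1\alpha_2,t_1\alpha_3,t_1\alpha_1$. Its cone is $K_1=t_1K_0$, and its vector $f_0$ is our $f_1$. Iterating in both directions gives cones $K_k$ and vectors $f_k\in K_{k-1}\cap K_k\cap\Pi$ fixed by $\rho_k$, with $f_{k+3}=wf_k$.

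Put $\beta_1=\alpha_1$, $\beta_2=t_1\alpha_2$, $\beta_3=t_1t_2\alpha_3$ and $\beta_{k+3}=w\beta_k$, so that $\beta_k$ is a root of $\rho_k$. The roots $\beta_1,\beta_2,\beta_3$ are non-negative combinations of the $\alpha_i$, and so are
\[
-\beta_0=\alpha_3,\qquad-\beta_{-1}=t_3\alpha_2,\qquad-\beta_{-2}=t_3t_2\alpha_1.
\]
Applying this to all $\kappa^j\tau$ gives
\begin{equation}\label{eq:signs}
f_j(\beta_k)\ge0\quad(k-3\le j\le k),\qquad f_j(\beta_k)\le0\quad(k\le j\le k+3).
\end{equation}
We may assume that $\rho_0$ crosses $A$. After negating all roots if necessary, $f_0$ and $f_3=wf_0$ represent points of $A$. By \eqref{eq:signs} for $k=0,3$, the points $f_1,f_2$ lie between them. By \eqref{eq:signs} for $k=1,2$, they occur in the stated order. Finally, $f_1$ lies on $\rho_0$ only if $g_{13}=0$, and then $\rho_0$ and $\rho_1$ commute.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
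We show that $\cC$ is good by induction on the odd number $N=\ell(x)+\ell(y)$. Write reduced words for $x^{-1}$ and $y$ one after the other around a circle, and call them the two \emph{sides} of this cyclic word. All three letters of $S$ occur in it.

Passing an end letter $s$ from one side to the other replaces $\cC$ by $s\cC$ or $\cC s$. Lemma~\ref{lem:shift} also holds with $x,y$ exchanged and with right multiplication. If the lengthened side is not reduced, then (i) applies and $N$ drops, so we are done. We assume from now on that this never happens. In the following two cases, $\cC$ is good if the new class is good.
\begin{enumerate}
\item[(1)] The letter is taken from the longer side. Say $\ell(y)>\ell(x)$, $sy<y$ and $sx>x$. If $sx<sy$, then $x<y$ and (i) holds. Otherwise (ii) holds, as $\ell(sx)-\ell(sy)\le1$.
\item[(2)] The letter is added to the longer side, and this side then involves only two letters of $S$. The shorter side contains the third, so (ii) holds.
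\end{enumerate}

By (1) we can make the sides \emph{balanced}, that is, of lengths $(N\pm1)/2$, and then rotate them around the circle. By (1) and (2) we can place any consecutive subword in two letters inside one side. So we may apply arbitrary braid relations to the cyclic word, and we are done if two equal letters ever become adjacent. By Tits' solution of the word problem, we may therefore assume that every cut of the circle gives a reduced word, and we may replace that word by any other reduced word for the same element. It suffices to reach one good class in this way.

\emph{Case 1: some letter $s$ occurs only once.} This covers reducible $W$. We can reach $x=s$ and $y\in W_J$, where $J=S\setminus\{s\}$. Each low path is $(s,e,t,y)$ with $y=tt'$ and $t,t'\in W_J\cap T$. For $c\in W_J\cap T$ we have $\chi(\langle s,c\rangle)=\{s,c\}$, because $c$ is the only reflection of this group in $W_J$. By (D1), it follows that $\chi(\langle t,t'\rangle)\cup\{s\}=\chi(W)=S$. Thus $\langle t,t'\rangle=W_J$, and any two low paths differ by a move.

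\emph{Case 2: $W$ is finite and irreducible.} The element $w$ fixes no non-zero vector, as its factors have independent roots. Also $w\ne-1$, as the factors do not all commute. By \cite[Theorems 3.2.7 and 3.2.9]{GP00}, such an element can be transformed into any shortest element of its conjugacy class by conjugations with simple reflections that do not increase the length. These are realized by rotating reduced words. Write $S=\{1,2,3\}$ with $m_{12}\ge m_{23}=3$ and $m_{13}=2$. Shortest representatives of the possible classes are $123$ in all types, $12123$ in types $B_3$ and $H_3$, and $121232123$ in type $H_3$ \cite[Section 3.4 and Appendix B]{GP00}.

Only the last is not covered by Case 1. For it take $x^{-1}=1212$ and $y=32123\in T$. In $H_3$, two pairs of reflections with the same non-trivial product generate the same group, of order $4$, $6$ or $10$. In a low path $(x,x_1,x_2,y)$ the vertex $x_1$ is a reflection of $\langle1,2\rangle$. So the path is at most one move from the low path $(x,x_1,e,y)$, and any two of the latter differ by a move.

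\emph{Case 3: $W$ is infinite and irreducible.} For a generic point $z$ of the fundamental chamber, the segment $[z,wz]$ defines a reduced word for $w$. Its midpoint $z_0$ lies on $A$ and on no reflection line different from $A$. Rotate the word so that it starts at a chamber containing $z_0$. After the corresponding conjugation of $\cO$, we may take $z$ as close to $z_0$ as we like. We use the word of the new segment $[z,wz]$, with balanced sides.

The two sides divide the segment into a first and a second part. Since $x,y$ are incomparable, the path with labels $\tau$ is low if and only if $\rho_1$ crosses the first part and $\rho_3$ crosses the second.

Every axial corner $c$ has a unique conjugate under powers of $w$ whose line crosses $[z,wz]$. Let $L_c$ be the set of low paths having this conjugate as $c_1$ if the line crosses the first part, and as $c_3$ if it crosses the second. Any two paths in $L_c$ differ by a move, and every low path lies in some $L_c$. By Lemmas~\ref{lem:markov} and~\ref{lem:axis}, it remains to show that for an acute triangle with axial corners, the three sets $L_c$ are non-empty and have connected union.

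By Lemma~\ref{lem:axis}(b), we can represent the triangle by a triple whose lines $\rho_1,\rho_2,\rho_3$ cross $[z_0,wz_0]$ in this weak order. Exchanging two adjacent commuting entries does not change the set of corners, so we may assume that they cross $[z,wz]$ in this order. They do not all cross the same part. Otherwise, since $w=\rho_3\rho_2\rho_1$, deleting the three corresponding letters would exhibit one of $x,y$ as a subword of the other. Now the triples
\[
(t_1,t_2,t_3),\qquad(t_1,t_3,t_3t_2t_3),\qquad(t_1t_2t_1,t_1,t_3)
\]
have first and third corners $(c_1,c_3)$, $(c_1,c_2)$ and $(c_2,c_3)$. The first triple gives a low path. So does the second or the third, according to the part crossed by $\rho_2$. These two paths connect the three sets.
\end{proof}

We return to arbitrary $W$ and paths of any length. A \defn{state} is a pair $(p,X)$, where $p$ is a path from $e$ to $w$ and $X$ is a finite multiset of reflections, called \defn{loops}. It stands for the labels of $p$ followed by a pair $(r,r)$ for each $r\in X$. Let $\langle p,X\rangle$ be the group generated by this tuple. It is also generated by $X$ and the walls of $p$. We use three operations on states:
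\begin{itemize}
\item a move of $p$;
\item an \defn{exchange}, which replaces a spike $(a,ra,a)$ by $(a)$ and adds the loop $r$, or conversely;
\item a twist of a loop along a reflection of the group generated by $p$ and the other loops.
\end{itemize}
By (D1) and Lemmas~\ref{lem:known}(b) and~\ref{lem:dih}(b), they preserve the Hurwitz orbit. By (D1), every such twist is a composite of twists along walls of $p$ and along other loops.

\begin{Proposition}\label{prop:ideal}
Let two states represent the same Hurwitz orbit, and let their paths lie in an ideal $I$. Then they are connected by these operations through states whose paths lie in $I$.
\end{Proposition}

\begin{proof}
Exchanging all loops for spikes shows that some sequence of operations connects the two states. Its paths lie in an ideal $J\supseteq I$ with $J\setminus I$ finite. Let $v$ be maximal in $J\setminus I$. Then $J'=J\setminus\{v\}$ is an ideal, and every occurrence of $v$ is a peak. It suffices to find a sequence in $J'$.

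We first remove exchanges with base $v$, say between $(c,v,a,v)$ and $(c,v)$. If $a=c$, use the spike $(c,v,c)$ instead. Otherwise take the coordinates of Lemma~\ref{lem:dih}, with $|a|,|c|<v$, and put $z=v-|a-c|$. Then $|z|<v$, and
\[
(c,v,a,v),\qquad(c,z,a,v),\qquad(c,z,c,v)
\]
differ by moves. Exchange the spike $(c,z,c)$. A twist along the wall of the edge $(c,v)$ then gives the required loop.

For each subpath $(a,v,b)$ with $a\ne b$, fix a move to some $(a,z,b)$ with $z<v$, using Lemma~\ref{lem:known}(a). Modify each state of the sequence by making these moves at all occurrences of $v$, and by exchanging each spike with tip $v$ for a loop. We must connect consecutive modified states within $J'$.

Twists, exchanges not involving $v$, and moves at vertices neither equal nor adjacent to $v$ commute with the modification. An exchange with tip $v$ becomes trivial. A move creating or removing $v$ remains a move. A move at a vertex with both neighbours equal to $v$ is trivial. Up to symmetry, this leaves a move
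\[
(u,a,v,b)\longleftrightarrow(u,a',v,b),\qquad u\ne v.
\]
If these subpaths are tight, Proposition~\ref{prop:three} connects their modifications within $J'$. Otherwise their walls generate a group $D$ of rank at most two. By Lemma~\ref{lem:dih}(a), both modifications can be transformed within $J'$ into the edge $(u,b)$ together with one loop. Each of the two resulting loops generates $D$ together with $bu^{-1}$, so they differ by a twist.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:red}}]
A state representing a reduced factorization has no loops and no spikes. So Proposition~\ref{prop:ideal} gives the first assertion. By Lemma~\ref{lem:known}(a), each orbit contains a path from $e$ without peaks. Such a path only goes up, and hence lies in $[e,w]$.
\end{proof}

For non-reduced factorizations we still have to bound the loops. We use a variant of Dyer's algorithm for $\chi$ from \cite{Dye90}.

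\begin{Lemma}\label{lem:short}
Let $h\ne r$ be reflections with $\ell(h)\le\ell(r)$. If no twist of $r$ along $h$ is shorter than $r$, then $\chi(\langle h,r\rangle)=\{h,r\}$.
\end{Lemma}

\begin{proof}
Let $\chi(\langle h,r\rangle)=\{a,b\}$. If $h\notin\{a,b\}$, then up to symmetry $h$ has a reduced expression $(ab)^ka$ with $k\ge1$. By (D2), the reflection $(ab)^{k-1}a$ is shorter than $h$, and it is a twist of $r$. This is a contradiction, so we may assume $h=a$. Then $b$ is a twist of $r$, and it is shorter than $r$ unless $r=b$.
\end{proof}

By (D1), repeatedly shortening members of a finite multiset $R\subseteq T$ by twists along other members therefore ends with the underlying set $\chi(\langle R\rangle)$. The twists of $r$ along $h$ can be listed, since the order of $hr$ is infinite or divides a finite entry of the Coxeter matrix. So we can compute $\chi(\langle R\rangle)$, compare two such subgroups, and decide whether one contains a given reflection.

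\begin{Lemma}\label{lem:two}
Let $D$ be generated by two reflections. It is decidable whether a reflection $r'$ is obtained from a reflection $r$ by twists along reflections of $D$.
\end{Lemma}

\begin{proof}
We may assume $\chi(D)=\{h,h'\}$ with $h\neq h'$, and it suffices to twist along $h$ and $h'$. Put $G=\langle D,r\rangle$. If $G$ is finite, use an exhaustive search.

Suppose that $G$ is infinite and not a hyperbolic triangle group. Then it is a Euclidean reflection group in which products of two reflections have order $1,2,3,4,6$ or $\infty$. Every non-trivial twist is then a conjugation. So we ask whether an element of $D$ maps one given hyperplane to another. Either $D$ is finite, or it has a cyclic group of translations of index two and the question amounts to linear equations in one integer unknown.

Let $G$ be hyperbolic. Only finitely many of its lines cross both $h$ and $h'$. Indeed, for a root $\beta$ of such a line, $B(\beta,\alpha_h)$ and $B(\beta,\alpha_{h'})$ take finitely many values. Each choice defines an affine line, which meets the quadric $B(\beta,\beta)=1$ in at most two points or is contained in it. In the latter case its direction is isotropic and orthogonal to $\beta$ and $\alpha_h$, so the two lines are asymptotic and do not cross.

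A twist is either a conjugation or turns a line about its point of intersection with a line of $D$. Let $D$ be finite. A line crossing a line $k$ of $D$ and some other line of $D$ also crosses a line adjacent to $k$, so it is $D$-conjugate to one of the finitely many lines above. Hence, up to $D$-conjugacy, every line obtained from $r$ is a single twist of $r$ or of one of those lines. So a search terminates.

Let $D$ be infinite, so that $h$ and $h'$ bound a strip. Conjugate $r$ and $r'$ by $D$ until they meet the strip. A line outside the strip admits only conjugations, and a sequence of twists which leaves the strip can return only by retracing its steps. So we may search among lines meeting the strip. There a sequence of non-trivial twists can switch between $h$ and $h'$ only at a line crossing both. Again the search terminates.
\end{proof}

Fix $w$ and a number $m_C$ for each conjugacy class $C\subseteq T$. Let $\cF$ be the set of reflection factorizations of $w$ which generate $W$ and have $m_C$ factors in each $C$. There is a character $W\to\{\pm1\}$ which is $-1$ on $C$ and $1$ on $T\setminus C$. We assume that its value on $w$ is $(-1)^{m_C}$, since otherwise $\cF$ is empty.

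A state $(p,X)$ is \defn{admissible} if $p$ lies in $[e,w]$, $\langle p,X\rangle=W$, and its tuple has at most $m_C$ entries in each $C$. Adding loops completes it to a member of $\cF$. By Lemma~\ref{lem:known}(b), the orbit of the completion does not depend on the added loops. We call it the orbit of the state.

A reflection is \defn{short} if its length is at most $\max(1,2\ell(w))$, and \defn{long} otherwise. Simple reflections and walls of paths in $[e,w]$ are short. If $G$ is generated by short reflections, then $\chi(G)$ consists of short reflections.

\begin{Definition}\label{def:graph}
The vertices of the graph $\Gamma$ are the admissible states all of whose loops are short. Two vertices are joined by an edge in the following cases.
\begin{enumerate}
\item[(E1)] They differ by a move or an exchange.
\item[(E2)] They are $(p,X_0+X_1)$ and $(p,X_0+X_2)$ with $\langle h,X_1\rangle=\langle h,X_2\rangle$, where $h$ is $e$ or a short reflection in $\langle p,X_0\rangle$.
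\item[(E3)] They are $(p,X_0+r)$ and $(p,X_0+r')$, where $r'$ is obtained from $r$ by twists along reflections of $\langle h,h'\rangle$, for some short reflections $h,h'\in\langle p,X_0\rangle$.
\end{enumerate}
\end{Definition}

The graph $\Gamma$ is finite, and it can be computed by Lemmas~\ref{lem:short} and~\ref{lem:two}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For (a) we may assume $W'=W$.

\emph{Step 1: adjacent vertices have the same orbit.} Only (E2) needs an argument. Put $G=\langle h,X_1\rangle$. Choose a $G$-conjugate $S'$ of $\chi(G)$, containing $h$ if $h\ne e$. Apply the shortening procedure to $h$ and $X_i$ in the Coxeter system $(G,S')$. It never changes $h$, and it turns $X_i$ into $S'\setminus\{h\}$ together with some further loops. The path $p$, the loops $X_0$ and the set $S'\setminus\{h\}$ already generate $W$. So both vertices have the orbit of this common admissible state.

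\emph{Step 2: removing long loops.} For an admissible state, let $G_0$ be the group generated by its path and its short loops. A \emph{reduction} does one of the following:
\begin{itemize}
\item it shortens a long loop by a twist along a short reflection of $G_0$;
\item it shortens a long loop by a twist along another long loop;
\item it deletes one of two equal long loops.
\end{itemize}
Reductions preserve admissibility and the orbit, can only enlarge $G_0$, and decrease the total length of the long loops. If no reduction applies and $Y$ is the set of long loops, then Lemma~\ref{lem:short} and (D1) give
\begin{equation}\label{eq:chi}
\chi(\langle G_0,Y\rangle)=\chi(G_0)\sqcup Y.
\end{equation}
The left side is $S$, so $Y$ is empty. Thus every admissible state reduces to a vertex of $\Gamma$. Every member of $\cF$ gives an admissible state by lowering peaks and exchanging spikes until the path only goes up. So every orbit in $\cF$ is the orbit of a vertex.

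\emph{Step 3: comparing reductions.} Call two admissible states \emph{linked} if they have the same long loops and their paths and short loops are equal or related by (E1), (E2) or (E3). Linked states have the same $G_0$. So they admit the same reductions, and remain linked after them. In particular they reduce to the same components of $\Gamma$. We claim that admissible states can be reduced to linked states in two situations.

(A) The states are $(p,X_0+X_1)$ and $(p,X_0+X_2)$ with $\langle h,X_1\rangle=\langle h,X_2\rangle$. Here $h$ is $e$ or a short reflection in the group generated by $p$ and the short loops of $X_0$, and the loops of $X_1,X_2$ are arbitrary. Reduce each $X_i$ as far as possible, using only its own long loops and the group generated by $h$ and its own short loops. The argument for \eqref{eq:chi} applies to this smaller system. So the remaining long loops are the long members of $\chi(\langle h,X_i\rangle)$, and the short loops generate with $h$ the same group as the short members. The results are linked by (E2).

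(B) The states are $(p,X_0+r)$ and $(p,X_0+r')$, where $r,r'$ differ by twists along reflections of $D=\langle h,h'\rangle$. Here $h,h'$ are short reflections in the group generated by $p$ and the short loops of $X_0$. Reduce $r$ and $r'$ along $\chi(D)$ as far as possible. If $\chi(\langle D,r\rangle)$ has a long member, then by \eqref{eq:chi} both end at this member. Otherwise both end short, and the results are linked by (E3).

Now consider two reductions of one state. If at most one of them uses a short reflection, their results are as in (A). If both use short reflections, then they act on different loops and commute, or their results are as in (B). By induction on the total length of the long loops, all vertices to which an admissible state reduces lie in a single component of $\Gamma$.

\emph{Step 4: the component depends only on the orbit.} The component does not change under moves and exchanges within $[e,w]$, since these give linked states. It does not change under a twist along a wall of the path or along another loop, by (A). For a twist along a loop, include that loop in $X_1$ and $X_2$ and take $h=e$.

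Let two vertices of $\Gamma$ have the same orbit. Complete them by adding simple reflections $s$ as loops. Each addition is an edge (E2), with $h=s$, $X_1=\varnothing$ and $X_2=\{s\}$. Proposition~\ref{prop:ideal}, applied to $I=[e,w]$, connects the completed states by the operations just considered. So the two vertices lie in one component. This proves (a).

For (b), compare the products of the two tuples and the canonical generators of the groups they generate. If these agree, pass to the generated Coxeter group and compare the numbers $m_C$. If these agree too, compute $\Gamma$, find a vertex for each tuple as in Step 2, and check whether the two vertices are connected.
\end{proof}

Finally, the criterion of Theorem~\ref{thm:WY} holds for every element once the factorizations generate $W$ and are long enough.

\begin{corollary}
Let $w\in W$ and let $n_w$ be the number of short reflections. If $m_C\ge3\ell(w)+2|S|+2n_w$ for all $C$, then $\cF$ is a single Hurwitz orbit.
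\end{corollary}

\begin{proof}
By Step 2, every orbit in $\cF$ comes from a vertex whose path has length at most $\ell(w)$, and we may delete repeated loops. At least $\ell(w)+|S|$ loops of each class can then be chosen freely in the completion. Fix a reduced word $w=s_1\cdots s_k$. Among the free loops choose one for each letter $s_i$ and one more for each $s\in S$. The pairs $(s_i,s_i)$ can be arranged as $(s_k,\ldots,s_1,s_1,\ldots,s_k)$. The labels of the path followed by $s_k,\ldots,s_1$ have product $e$, so Lemma~\ref{lem:known} turns them into pairs. Hence the orbit contains $(s_1,\ldots,s_k)$ followed by the pairs $(s,s)$ for $s\in S$ and by further pairs. By Lemma~\ref{lem:known}(b), it is determined by the numbers $m_C$.
\end{proof}

\end{document}
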